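# A direct proof of the Nevanlinna–Pick theorem for subalgebras of $H^\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghupathi proved a Nevanlinna–Pick theorem for weak\*-closed unital subalgebras of $H^\infty$ with "predual factorization". That hypothesis was later removed by Raghupathi and Wick, and by Davidson and Hamilton. We prove the general theorem in half a page. We test a Pick matrix on one explicit vector, apply the Cauchy–Schwarz inequality twice, and obtain the solution from the Hahn–Banach theorem. The proof needs no preliminary interpolant, ideal, distance formula or factorization theorem.

## 1. The theorem and its history

The spaces $L^p$ and $H^p$ are taken on the unit circle with normalized Lebesgue measure $m$. Elements of $H^p$ are also regarded as functions on the open disc $\mathbb D$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $[S]$ is the closed linear span of $S$ in $L^2$. A function $u\in H^2$ is *outer* if $[H^\infty u]=H^2$.

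For a subspace $A\subseteq H^\infty$ and an outer function $u$, put $M_u=[Au]$. Let $k^u_z\in M_u$ represent evaluation at $z\in\mathbb D$, and let $K^u(z,\zeta)=\langle k^u_\zeta,k^u_z\rangle$ be the reproducing kernel of $M_u$.

**Theorem 1.** *Let $A$ be a weak\*-closed unital subalgebra of $H^\infty$. Let $z_1,\dots,z_n\in\mathbb D$ and $w_1,\dots,w_n\in\mathbb C$. There is an $f\in A$ with $\|f\|_\infty\le1$ and $f(z_j)=w_j$ for all $j$ if and only if*

$$
\big[(1-w_i\overline{w_j})\,K^u(z_i,z_j)\big]_{i,j=1}^n\ \ge\ 0 \tag{P}
$$

*for every outer function $u\in H^2$.*

We do not assume that $A$ separates the nodes $z_j$.

### Previous results

For $A=H^\infty$ this is Pick's theorem, which Sarason [Sa] proved by duality. Families of kernels first appeared in Abrahamse's theorem for multiply connected domains [Ab]. Davidson, Paulsen, Raghupathi and Singh [DPRS] treated $A=\mathbb C+z^2H^\infty$.

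The main theorem of Raghupathi's paper [R, Theorem 5.1] is Theorem 1 under the additional hypothesis of *predual factorization*. This requires the preannihilator of $A$ in $L^1$ to have a dense subspace, each element of which is multiplied into $H^1$ by some inner function.

Raghupathi and Wick [RW, Theorem 1.1] removed this hypothesis, as part of a tangential interpolation theorem. Davidson and Hamilton [DH, Theorem 4.1] obtained the result for arbitrary $A$ from the factorization property $\mathbb A_1(1)$ of dual algebras, working with nodes that $A$ separates. Theirs is the simplest earlier proof I know.

All three proofs compute a norm in $A/I$, where $I$ is the ideal of functions vanishing at the nodes. They share the following four steps. Numbering refers to the arXiv versions.

| Step | [R] | [RW] | [DH] |
|---|---|---|---|
| Construct an interpolant with no norm control | Lemmas 5.7, 5.8 | §4.2 | Lagrange functions for separated nodes |
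| Identify $[Au]\ominus[Iu]$ with the span of the kernels | Lemma 4.6 | §4.2 | Lemma 2.6, Corollary 2.7 |
| Factor the functionals annihilating $I$ | Lemma 4.5 and Riesz factorization | Trace-class factorization, then reduction to one outer function | Property $\mathbb A_1(1)$, then reduction to outer functions |
| Prove a formula for the distance to $I$ | Theorem 4.7 | Theorem 3.1 | Lemma 2.8, Theorem 3.3 |

The distance formula is then translated into Pick matrices, and weak\* closedness is used to attain the distance.

### What is new

The contribution is the proof in Section 2. It omits the first, second and fourth steps. In place of the third, it only chooses an outer function whose squared modulus dominates a given integrable function.

The observation that permits this is that (P), tested on one explicit vector, gives the moment inequality (2) below directly. That one inequality shows both that the data are consistent and that they have a solution of norm at most one. Nodes that $A$ fails to separate therefore need no special treatment. The proof of sufficiency never multiplies two elements of $A$.

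The ingredients are classical. Inequality (2) is a moment condition of the kind studied by F. Riesz, Helly and Hahn. Hahn–Banach extension is used to produce solutions in [DPRS], starting from a preliminary interpolant, and in the dual-space approach of [SZ]. Weighted $L^2$ spaces are central to the uniform-algebra theorem of Cole, Lewis and Wermer [CLW]. The modulus of a dual element is used as the weight in Amar and Thomas [AT, §1], again in order to compute a norm modulo the ideal.

Section 2 is the complete proof and uses nothing from the later sections. Section 3 recovers the distance formula of [R] and its explicit theorem for $\mathbb C+BH^\infty$. Section 4 gives two refinements.

## 2. The proof

Write
$$A_\perp=\Big\{h\in L^1:\int fh\,dm=0\text{ for all }f\in A\Big\}.$$
Let $p_j$ be the Poisson kernel at $z_j$, so that $\int fp_j\,dm=f(z_j)$ for $f\in H^\infty$. We use two textbook facts [Ru1, Ru2].

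**(HB) Hahn–Banach.** A linear functional of norm at most $d$ on a subspace of $L^1$ has the form $g\mapsto\int fg\,dm$ with $\|f\|_\infty\le d$. Since $A$ is weak\*-closed, any $f\in L^\infty$ that annihilates $A_\perp$ belongs to $A$.

**(O) Outer functions.** If $\rho\in L^1$ and $\rho\ge\varepsilon>0$, there is an outer $u\in H^2$, without zeros in $\mathbb D$, such that $|u|^2=\rho$ a.e. on the circle.

For (O), take
$$u(z)=\exp\Big(\frac12\int\frac{\zeta+z}{\zeta-z}\log\rho(\zeta)\,dm(\zeta)\Big).$$
By Jensen's inequality, $|u|^2$ lies between $\varepsilon$ and the Poisson integral of $\rho$. So $u\in H^2$ and $1/u\in H^\infty$. Hence $H^\infty u\supseteq H^\infty$, and $u$ is outer. Fatou's theorem gives the boundary modulus.

**Proof of Theorem 1.** For an outer $u$ and $a\in\mathbb C^n$, define vectors in $M_u$ by
$$
x=\sum_j\overline{a_j}\,k^u_{z_j},\qquad y=\sum_j\overline{a_jw_j}\,k^u_{z_j}.
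$$
Thus $\langle\varphi,x\rangle=\sum a_j\varphi(z_j)$ and $\langle\varphi,y\rangle=\sum a_jw_j\varphi(z_j)$ for $\varphi\in M_u$. Expanding the norms gives
$$
\|x\|^2-\|y\|^2=\sum_{i,j}a_i\overline{a_j}\,(1-w_i\overline{w_j})K^u(z_i,z_j). \tag{1}
$$
So (P) says exactly that $\|y\|\le\|x\|$ for every $a$.

*Necessity.* If $f$ is a solution, then $fM_u\subseteq M_u$. Hence $\|y\|^2=\langle fy,x\rangle\le\|y\|\,\|x\|$.

*Sufficiency.* We claim that
$$
\Big|\sum_jc_jw_j\Big|\le\|g\|_1
\quad\text{whenever}\quad g=h+\sum_jc_jp_j,\quad h\in A_\perp,\ c\in\mathbb C^n. \tag{2}
$$
Given $\varepsilon>0$, choose $u$ by (O) with $|u|^2=|g|+\varepsilon$, and take $a_j=c_j/u(z_j)$. For every $f\in A$,
$$
|\langle fu,x\rangle|=\Big|\sum_jc_jf(z_j)\Big|=\Big|\int fg\,dm\Big|\le\int|fu|\,|u|\,dm\le\|fu\|\,\|u\|. \tag{3}
$$
Since $Au$ is dense in $M_u$, this gives $\|x\|\le\|u\|$. By (P), $\|y\|\le\|u\|$ as well. Since $1\in A$, we have $u\in M_u$, and therefore
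$$
\Big|\sum_jc_jw_j\Big|=|\langle u,y\rangle|\le\|u\|^2=\|g\|_1+\varepsilon. \tag{4}
$$
Letting $\varepsilon\to0$ proves (2).

By (2), the rule $g\mapsto\sum c_jw_j$ is a well-defined linear functional of norm at most $1$ on $A_\perp+\operatorname{span}\{p_1,\dots,p_n\}$. By (HB), it is integration against some $f$ with $\|f\|_\infty\le1$. Taking $g\in A_\perp$ shows that $f\in A$. Taking $g=p_j$ then gives $f(z_j)=w_j$. ∎

The same proof handles an arbitrary set of nodes. One assumes (P) on each finite subset and takes $a$ and $c$ finitely supported.

## 3. The distance formula and $\mathbb C+BH^\infty$

The distance formula is no longer needed for interpolation, but the same choice of $u$ proves it. Put
$$
I=\{f\in A:f(z_j)=0\text{ for all }j\},\qquad N_u=\{\varphi\in M_u:\varphi(z_j)=0\text{ for all }j\}.
$$
Let $Q_u$ be the orthogonal projection of $L^2$ onto $N_u^\perp$. The following is [R, Theorem 4.7], and for $n=0$ it is [R, Theorem 4.8], in both cases without predual factorization.

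**Proposition 2.** *For $A$ as in Theorem 1 and $F\in L^\infty$,*
$$
\inf_{f\in I}\|F-f\|_\infty=\sup\big\{\|Q_u(F\varphi)\|:\ u\text{ outer},\ \varphi\in M_u,\ \|\varphi\|\le1\big\}.
$$

*Proof.* Call the supremum $d$. If $f\in I$, then $fM_u\subseteq N_u$, so $Q_u(F\varphi)=Q_u((F-f)\varphi)$. Thus $d\le\|F-f\|_\infty$.

Conversely, take $g$, $u$ and $x$ as in the proof of (2). The functional $\varphi\mapsto\int\varphi\,(g/u)\,dm$ on $L^2$ has norm $\|g/u\|\le\|u\|$. It agrees with $\langle\varphi,x\rangle$ on $Au$, hence on $M_u$, so it vanishes on $N_u$. Applying it to $Fu$ gives
$$
\Big|\int Fg\,dm\Big|\le\|Q_u(Fu)\|\,\|u\|\le d\,(\|g\|_1+\varepsilon).
$$
Let $\varepsilon\to0$. By (HB), there is a $G$ with $\|G\|_\infty\le d$ such that $F-G$ annihilates $A_\perp$ and every $p_j$. Thus $F-G\in I$. ∎

**Corollary 3** ([R, Theorem 5.6]). *Let $B$ be a nonconstant inner function. There is an $f\in\mathbb C+BH^\infty$ with $\|f\|_\infty\le1$ and $f(z_j)=w_j$ for all $j$ if and only if*
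$$
\left[(1-w_i\overline{w_j})\left(v(z_i)\overline{v(z_j)}+\frac{B(z_i)\overline{B(z_j)}}{1-z_i\overline{z_j}}\right)\right]_{i,j=1}^n\ge0
$$
*for every unit vector $v\in H^2\ominus BH^2$.*

*Proof.* The kernel in the display is that of $\mathbb Cv\oplus BH^2$. This space is invariant under $A=\mathbb C+BH^\infty$, so the necessity argument of Section 2 applies to it.

Conversely, let $u$ be outer. Then $u\notin BH^2$, and
$$M_u=\mathbb Cu+B[H^\infty u]=\mathbb Cv\oplus BH^2,$$
where $v$ is the normalized projection of $u$ onto $H^2\ominus BH^2$. So the displayed condition implies (P), and Theorem 1 applies. ∎

## 4. Two refinements

Because the proof of sufficiency uses no products in $A$, it also solves the interpolation problem in linear subspaces.

**Proposition 4.** *Let $A$ be any weak\*-closed linear subspace of $H^\infty$. There is an $f\in A$ with $\|f\|_\infty\le1$ and $f(z_j)=w_j$ for all $j$ if and only if*
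$$
\big[\,\|u\|^2K^u(z_i,z_j)-w_iu(z_i)\,\overline{w_ju(z_j)}\,\big]_{i,j=1}^n\ge0
$$
*for every outer $u\in H^2$.*

*Proof.* The condition says that $|\sum a_jw_ju(z_j)|\le\|u\|\,\|x\|$ for every $a$. If $f$ is a solution, the left side equals $|\langle fu,x\rangle|$, so the condition holds.

Conversely, choose $u$ and $a$ as in the proof of (2). The condition and (3) give $|\sum c_jw_j|\le\|u\|\,\|x\|\le\|g\|_1+\varepsilon$. So (2) holds, and (HB) gives a solution as before. ∎

The method also determines exactly when polynomials can replace general outer functions. Call a polynomial *stable* if it has no zeros in the closed disc. Stable polynomials are invertible in $H^\infty$, and hence outer. A different reduction of the family of test functions appears in [RW, Corollary 1.2].

**Proposition 5.** *Let $A$ be as in Theorem 1, and put $\widetilde A=[A]\cap H^\infty$. Condition (P) holds for every stable polynomial $u$ if and only if there is an $f\in\widetilde A$ with $\|f\|_\infty\le1$ and $f(z_j)=w_j$ for all $j$.*

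*Consequently, stable polynomials suffice in Theorem 1, for all finite data, if and only if $A=\widetilde A$.*

*Proof.* If $f\in\widetilde A$ and $u$ is a stable polynomial, then $fAu\subseteq[A]u\subseteq M_u$. So $fM_u\subseteq M_u$, and the necessity argument of Section 2 applies.

Conversely, take $g$ as in (2), but with $h\in A_\perp\cap L^2$, so that $g\in L^2$. Let $\rho_N$ be the Fejér means of $\rho=|g|+\varepsilon$. They satisfy $\rho_N\ge\varepsilon$ and $\int\rho_N\,dm=\|\rho\|_1$, and they converge to $\rho$ a.e. By the Fejér–Riesz theorem, each strictly positive trigonometric polynomial $\rho_N$ equals $|u_N|^2$ for a stable polynomial $u_N$.

Use $u=u_N$ and $a_j=c_j/u_N(z_j)$. In (3), estimate the integral by $\|fu_N\|\,\|g/u_N\|$, which gives $\|x\|\le\|g/u_N\|$. As in (4),
$$
\Big|\sum_jc_jw_j\Big|^2\le\|\rho\|_1\int\frac{|g|^2}{\rho_N}\,dm
\ \longrightarrow\ \|\rho\|_1\int\frac{|g|^2}{\rho}\,dm\ \le\ (\|g\|_1+\varepsilon)^2.
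$$
The convergence is dominated by $|g|^2/\varepsilon$. Thus (2) holds for these $g$.

By (HB), there is an $f$ with $\|f\|_\infty\le1$ that annihilates $A_\perp\cap L^2$ and satisfies $\int fp_j\,dm=w_j$. The complex conjugates of the functions in $A_\perp\cap L^2$ form the orthogonal complement of $[A]$. Hence $f\in[A]\cap L^\infty=\widetilde A$, and $f(z_j)=w_j$.

It follows that stable polynomials suffice when $A=\widetilde A$. Conversely, suppose they suffice, and let $f$ lie in the unit ball of $\widetilde A$. By the first part, on each finite subset of $\mathbb D$ the function $f$ agrees with an element of the unit ball of $A$. That ball is weak\* compact and point evaluations are weak\* continuous. So some element of the ball agrees with $f$ on all of $\mathbb D$, and $f\in A$. ∎

The equality $A=\widetilde A$ holds for every intersection $A=\bigcap_\lambda(\mathbb C+B_\lambda H^\infty)$ with $B_\lambda$ inner. Indeed, $[A]\subseteq\mathbb C+B_\lambda H^2$, and a bounded function in that space belongs to $\mathbb C+B_\lambda H^\infty$. Stable polynomials therefore suffice for all these algebras, which are the motivating examples of [R].

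## References

[Ab] M. B. Abrahamse, *The Pick interpolation theorem for finitely connected domains*, Michigan Math. J. 26 (1979), 195–203.

[AT] E. Amar and P. J. Thomas, *Finite interpolation with minimum uniform norm in $\mathbb C^n$*, arXiv:math/9712245.

[CLW] B. Cole, K. Lewis and J. Wermer, *Pick conditions on a uniform algebra and von Neumann inequalities*, J. Funct. Anal. 107 (1992), 235–254.

[DH] K. R. Davidson and R. Hamilton, *Nevanlinna–Pick interpolation and factorization of linear functionals*, Integral Equations Operator Theory 70 (2011); arXiv:1008.1090.

[DPRS] K. R. Davidson, V. I. Paulsen, M. Raghupathi and D. Singh, *A constrained Nevanlinna–Pick interpolation problem*, Indiana Univ. Math. J. 58 (2009); arXiv:0711.2032.

[R] M. Raghupathi, *Nevanlinna–Pick interpolation for $\mathbb C+BH^\infty$*, Integral Equations Operator Theory 63 (2009); arXiv:0803.1278.

[RW] M. Raghupathi and B. D. Wick, *Duality, tangential interpolation, and Toeplitz corona problems*, Integral Equations Operator Theory 68 (2010); arXiv:0912.2340.

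[Ru1] W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987, Chapters 5, 6, 11 and 17.

[Ru2] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991, Chapters 3 and 4.

[Sa] D. Sarason, *Generalized interpolation in $H^\infty$*, Trans. Amer. Math. Soc. 127 (1967), 179–203.

[SZ] O. Szehr and R. Zarouf, *Interpolation without commutants*, arXiv:2007.07597.
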